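# Global structure of θ-vacua in the deformed large-$N$ $\mathbb{C}P^{N-1}$ model: exact phase boundary, ordering of branches, and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi and Ünsal argued that a boundary Stokes phenomenon removes the unphysical large-$N$ saddles of the $\mathbb{C}P^{N-1}$ model. Their analysis covers two limits analytically, treats the region between them numerically, and assumes uniform fields. We obtain the asymptotics of their integral for every complex topological coupling. The condensed vacuum ends on one explicit curve, and this curve stays below $|\theta+2\pi n|=\pi N/4$ all the way from the physical to the self-dual theory. In the physical theory we prove that the uniform-field branch partition function is positive and strictly decreasing in $|\theta+2\pi n|$, at every $N$ and every area $V$. The quadratic θ-dependence ends at a first-order crossover, located at $|\theta+2\pi n|^3=3\pi^2N^2/(4m^2V)$, where $m$ is the dynamical mass. Finally, we prove that the uniform condensate is stable against fluctuations of every momentum along the whole interpolation.

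## 1 Introduction and summary

The large-$N$ $\mathbb{C}P^{N-1}$ model is a standard setting for multi-branch θ-dependence [3, 4]. Poisson resummation of the flux gives $Z(\theta)=\sum_n\tilde Z(\theta+2\pi n)$, and each branch $\tilde Z$ is normally evaluated at a saddle point. Sugeno, Yokokura and Yonekura [2] noticed that for $n\sim N$ these saddles can lie below the true vacuum.

Hayashi and Ünsal [1] placed the model in a family with a complex topological coupling $\tau$. The physical theory has $\operatorname{Re}\tau=0$, and the self-dual theory has $\operatorname{Re}\tau\to\infty$. They identified the singular point $F=0$ as an endpoint of the integration contour, and showed that its thimble can replace the saddle.

Their argument is analytic for $\operatorname{Re}\tau\to\infty$ and for $\tau\to0$. Elsewhere it rests on numerical plots. At small $\operatorname{Im}\tau$ the endpoint thimble enters other Riemann sheets, whose contributions are assumed to be subleading. Nonzero momentum modes are neglected throughout. Later work sums the instantons at the self-dual point, for $N=2$ [5] and for supersymmetric models [6], but does not treat this family.

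We present four results.

**(1) The whole τ-plane.** The effective potential of [1] has a second derivative with positive real part for $\operatorname{Re}F>0$. This lets us choose a contour that never leaves the closed half-plane. For every τ the integral is an endpoint term plus at most one saddle term (Theorem 1), and the two exchange dominance on one monotone curve (Theorem 2). No other saddle, branch point or sheet affects the leading behaviour. The full sum over $n$ is dominated by $n=0$.

**(2) Ordering of the physical branches.** At $\operatorname{Re}\tau=0$ the contour is exactly one endpoint thimble for every $\theta+2\pi n\ne0$, small or not (Theorem 3). Without any saddle-point approximation, $\tilde Z$ is positive and strictly decreasing (Theorem 4).

**(3) From the quadratic law to the endpoint.** Ref. [1] finds that the regimes $\theta+2\pi n\sim1$ and $\theta+2\pi n\sim N$ do not match. We compute the function that joins them (Theorem 5). At fixed area the change occurs at $\theta+2\pi n\sim N^{2/3}$.

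**(4) Nonzero modes.** For every real $\tau>0$, the uniform saddle is stable at every momentum (Theorem 6).

Results (1)–(3) concern the uniform-field integral studied in [1, 2]. Result (4) goes beyond it.

Section 2 establishes the convexity property. Section 3 treats complex τ, Section 4 the physical theory, and Section 5 the nonzero modes. Section 6 discusses interpretation and limitations. Two calculations are placed in the appendices.

## 2 The large-$N$ effective action at complex field strength

### 2.1 Reviewing the integral

For uniform field strength $F$ and Lagrange multiplier $M$, one branch is [1, 2]

$$
\tilde Z=\int_{\mathbb R}dF\int_{c+i\mathbb R}\frac{dM}{2\pi i}\,e^{-NVL},\qquad
L=-\int_{1/\mu^2}^\infty\frac{d\ell}{4\pi\ell^2}\frac{F\ell}{\sinh F\ell}e^{-M\ell}-\frac{M}{N\epsilon^2}-\tau F .
\tag{2.1}
$$

Here $c>0$, μ is the cutoff, and ε is the kinetic coupling. We set

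$$
m^2=\mu^2e^{-\gamma_E-4\pi/N\epsilon^2},\qquad \lambda=\frac{NVm^2}{4\pi},\qquad f=\frac{2F}{m^2},\qquad t=2\pi\tau=r+i\vartheta ,
$$

so that $r\ge0$ and $\vartheta=(\theta+2\pi n)/N$.

Ref. [1] evaluates the $M$ integral at its saddle and removes the cutoff. Up to a $t$-independent factor, this leaves the *reduced integral*

$$
\tilde Z(t)=I(t)+I(-t),\qquad I(t)=\int_0^\infty e^{-\lambda(s(f)-tf)}\,df .
\tag{2.2}
$$

With $y=\frac12+\frac M{2F}$ and $w=y-\frac12$, the potential is defined by

$$
s=fW(y),\qquad W=w\psi(y)-\log\Gamma(y)+\tfrac12\log2\pi,\qquad \psi(y)=-\log f .
$$

Since $dW/dy=w\psi'(y)$, we have

$$
\frac{dW}{d\log f}=-w,\qquad s'=W-w,\qquad fs''=\frac1{\psi'(y)}-w .
\tag{2.3}
$$

We work with (2.2) except in Theorems 4 and 6. It satisfies $\tilde Z(\bar t)=\overline{\tilde Z(t)}$, so we may take $\vartheta\geq0$.

### 2.2 An inequality for the trigamma function

For $\operatorname{Re}y>0$ define

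$$
P(y)=2\sum_{n\ge0}\frac{\operatorname{Re}y+n}{|y+n|^4},\qquad\text{so that}\qquad \operatorname{Im}\psi'(y)=-P(y)\operatorname{Im}y .
$$

**Lemma 1.** *If $\operatorname{Re}y>0$, then $|\psi'(y)|^2>P(y)$.*

For real $y$ this is the known inequality $\psi'^2+\psi''>0$ [7]. We adapt the difference argument used in the real case.

*Proof.* Let $D=|\psi'|^2-P$. The recurrence $\psi'(y+1)=\psi'(y)-y^{-2}$ gives

$$
D(y)-D(y+1)=2|y|^{-4}\operatorname{Re}\chi(y),\qquad \chi(y)=y^2\psi'(y)-y-\tfrac12 .
$$

The function χ is holomorphic on the closed right half-plane and vanishes at infinity there. On the imaginary axis, the reflection formula gives
$$\operatorname{Re}\chi(iv)=\frac{\pi^2v^2}{2\sinh^2\pi v}>0 .$$
By the minimum principle, $\operatorname{Re}\chi>0$ in the half-plane. Hence $D(y)>D(y+1)>\cdots$, and $D(y+n)\to0$. ∎

### 2.3 Convexity in the right half-plane

Write $f=x+iE$ and $\mathbb H=\{x>0\}$. For $E>0$ write $s(iE)=R(E)+iJ(E)$.

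**Lemma 2.** *The function $s$ is holomorphic near every point of $\overline{\mathbb H}\setminus\{0\}$, and it has the following properties on that set.*

*(a) As $f\to0$,*
$$
w=\frac1f-\frac f{24}+O(f^3),\qquad s=1+\frac{f^2}{24}+O(f^4).
$$
*These expansions may be differentiated, and they continue to $|\arg f|\le 7\pi/8$.*

*(b) As $f\to\infty$, we have $w\to-\frac12$, $fs''\to\frac12$ and*
$$
s'=\tfrac12\log f-\log\log f+\tfrac12\log2\pi-\tfrac12+o(1),\qquad s=f(s'+w).
$$

*(c) $\operatorname{Re}s''>0$ and $\operatorname{Re}s'>0$. Moreover $J>0$, and $R'$ decreases strictly from $0$ to $-\pi/4$.*

*Proof.* We first invert ψ. In the quadrant $\operatorname{Re}y>0$, $\operatorname{Im}y>0$ we have $\operatorname{Im}\psi'<0$, so ψ is injective on this convex set. Also $\operatorname{Im}\psi$ has the sign of $\operatorname{Im}y$, and ψ increases on the positive axis. Thus ψ is injective on $\operatorname{Re}y>0$.

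For $v>0$ we have the standard values [8, §5.4]

$$
\operatorname{Im}\psi(iv)=\frac1{2v}+\frac\pi2\coth\pi v>\frac\pi2,\qquad
\operatorname{Im}\psi(\tfrac12+iv)=\frac\pi2\tanh\pi v<\frac\pi2 .
\tag{2.4}
$$

In addition $|\psi|\to\infty$ as $y\to0$ or $y\to\infty$. The image of the half-plane is therefore both open and closed in the strip $|\operatorname{Im}\psi|\le\pi/2$, so it contains the strip. This defines $y(f)$ on $\overline{\mathbb H}\setminus\{0\}$, with $\operatorname{Re}y>0$.

For (a), invert Stirling's series $\psi(\frac12+w)=\log w+\frac1{24w^2}+O(w^{-4})$ and use $W=w+\frac1{12w}+O(w^{-3})$. Both hold in any sector $|\arg w|\le\pi-\delta$.

For (b), note that $f\to\infty$ forces $y\to0$. There $1/y=\log f+O(1)$ and $\log\Gamma(y)=-\log y+O(y)$.

For (c), take $f=iE$ with $E>0$. Then $\operatorname{Im}y=-v<0$, and (2.3) with Lemma 1 gives

$$
\operatorname{Re}s''(iE)=\frac vE\left(1-\frac{P(y)}{|\psi'(y)|^2}\right)>0 .
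$$

By (a) and (b), $s''$ is continuous on $\overline{\mathbb H}$ and vanishes at infinity. Hence $\operatorname{Re}s''>0$ throughout. Since $s'(iE)=J'-iR'$ and $R''=-\operatorname{Re}s''$, the statement about $R'$ follows from (a) and (b).

Next, $\operatorname{Im}\psi(u+iv)=\sum_n v/((u+n)^2+v^2)$ decreases with $u>0$. So (2.4) implies $\eta(E):=-\operatorname{Re}w(iE)>0$. Integrating the first identity of (2.3) gives

$$
\frac{J(E)}E=\int_0^E\eta(E')\frac{dE'}{E'}>0,\qquad J'=\frac JE+\eta>0 .
\tag{2.5}
$$

Thus $\operatorname{Re}s'>0$ on the imaginary axis away from the origin. It increases with $x$, because $\operatorname{Re}s''>0$. ∎

In particular, $s'$ is injective on the convex set $\mathbb H$. For each $t$ in $\mathcal S:=s'(\mathbb H)$ there is exactly one saddle $f_*=x_*+iE_*$ in $\mathbb H$, and for other $t$ there is none. If $\vartheta>0$ then $E_*>0$, since $\operatorname{Im}s'$ increases with $E$ and vanishes at $E=0$. The saddle action is

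$$
\mathcal M(t)=s(f_*)-tf_*=f_*w(f_*),\qquad \mathcal M'(t)=-f_* .
\tag{2.6}
$$

## 3 Saddle versus endpoint in the whole τ-plane

### 3.1 Asymptotics of one branch

**Theorem 1.** *Fix $r\ge0$ and $\vartheta>0$. Put $a=-it$ and $z=\sqrt{2\pi\lambda a}$, with $\operatorname{Re}z>0$. As $\lambda\to\infty$,*

$$
\tilde Z(t)=Z_{\rm end}\,(1+o(1))+\mathbf 1_{\mathcal S}(t)\,Z_{\rm sad}\,(1+O(\lambda^{-1})),
\tag{3.1}
$$

*where*

$$
Z_{\rm end}=\frac{2\pi^{3/2}}{a\sqrt z}\exp\left(-\lambda-2z+\frac\pi{12a}\right),\qquad
Z_{\rm sad}=\sqrt{\frac{2\pi}{\lambda s''(f_*)}}\;e^{-\lambda\mathcal M(t)} .
$$

The exponent $-\lambda-2z$ was found in [1] from the neighbourhood of $F=0$. The theorem supplies the prefactor and controls the rest of the contour.

*Proof.* Let $h(x,E)=\operatorname{Re}(s(f)-tf)$. By Lemma 2(c), $h$ is strictly convex in $x$ and strictly concave in $E$. Define

$$
b(E)=h(0,E)=R(E)+\vartheta E,\qquad g(E)=\min_{x\ge0}h(x,E).
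$$

Both are concave, with $b(0)=1$ and $b'(0)=\vartheta>0$.

*The contour.* Take the contour of $I(t)$ from $0$ up to $iE_0$, and then horizontally to $+\infty$. Take the complex conjugate contour for $I(-t)$. Lemma 2(b) justifies the deformation. The two vertical pieces combine, and we obtain

$$
\tilde Z(t)=K+H(t)+\overline{H(-\bar t)},
\tag{3.2}
$$

$$
K=2\int_0^{E_0}e^{-\lambda(R+aE)}\sin(\lambda J)\,dE,\qquad
H(t)=\int_{iE_0}^{iE_0+\infty}e^{-\lambda(s-tf)}\,df .
$$

In $H(-\bar t)$ the real part of the action increases with $x$, because $\operatorname{Re}s'+r>0$. So $H(-\bar t)=O(e^{-\lambda b(E_0)})$.

Appendix A shows that the part of $K$ over a small fixed interval $[0,E_1]$ is $Z_{\rm end}(1+o(1))$. By concavity of $b$, the rest of $K$ is $O(e^{-\lambda b(E_1)}+e^{-\lambda b(E_0)})$. Since $b(E_1)>1$, we conclude that

$$
\tilde Z(t)=Z_{\rm end}(1+o(1))+H(t)+O(e^{-\lambda b(E_0)}).
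\tag{3.3}
$$

It remains to choose $E_0$.

*Case $t\in\mathcal S$.* Take $E_0=E_*$. On this horizontal line, $h$ has its unique minimum at the saddle, and $b(E_*)>\operatorname{Re}\mathcal M$. Laplace's method gives $H(t)=Z_{\rm sad}(1+O(\lambda^{-1}))$, which proves (3.1).

*Case $t\notin\mathcal S$.* We have $H(t)=O(e^{-\lambda g(E_0)})$ and $b\ge g$. So it suffices to find $E_0>0$ with $g(E_0)>1$.

The minimizer $x(E)$ in the definition of $g$ is unique. Hence $g$ is differentiable, with $g'(E)=\vartheta-\operatorname{Im}s'(x(E)+iE)$. In particular $g'(0)=\vartheta>0$. There are two possibilities.

- Suppose $g$ attains its maximum at some $E_0>0$. If $x(E_0)>0$, both partial derivatives of $h$ vanish there, so $t\in\mathcal S$, a contradiction. Thus $x(E_0)=0$ and $b'(E_0)=0$. Strict concavity gives $g(E_0)=b(E_0)>b(0)=1$.
- Otherwise $g$ is increasing. For large $E$ we have $\operatorname{Re}s'(iE)>r$, so $g(E)=b(E)$. The concave function $b$ is then increasing everywhere, and $g(E_0)=b(E_0)>1$ for large $E_0$. ∎

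At $\vartheta=0$ the ordinary Laplace method applies. It gives $\tilde Z\sim Z_{\rm sad}$ with $\mathcal M<1$ for $r>0$, and $\tilde Z(0)\sim\sqrt{24\pi/\lambda}\,e^{-\lambda}$.

### 3.2 The anti-Stokes curve

**Theorem 2.** *For each $r>0$ there is a number $\vartheta_c(r)\in(0,\pi/4)$ such that*

$$
-\lim_{\lambda\to\infty}\frac1\lambda\log|\tilde Z(t)|=
\begin{cases}\operatorname{Re}\mathcal M(t),&|\vartheta|\le\vartheta_c(r),\\ 1,&|\vartheta|\geq\vartheta_c(r).\end{cases}
$$

*In the first range the energy increases strictly with $|\vartheta|$. The curve is given by*

$$
t=W(y)-\left(y-\tfrac12\right),\qquad \operatorname{Re}\left[\left(y-\tfrac12\right)e^{-\psi(y)}\right]=1,
\tag{3.4}
$$

*with $\operatorname{Re}y>0$ and $|\operatorname{Im}\psi(y)|<\pi/2$. The function $\vartheta_c$ is strictly increasing. It satisfies $\vartheta_c\sim r$ as $r\to0$, and $\vartheta_c\to\pi/4$ as $r\to\infty$.*

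*Proof.* Let $G(t)=\sup_{E\ge0}g(E)$. For $t\in\mathcal S$, the convexity and concavity of $h$ give $G=\operatorname{Re}\mathcal M$. For $t\notin\mathcal S$ we showed that $G>1$. By Theorem 1 the limit equals $\min(1,G)$. When $G=1$ the saddle still dominates, because of the factor $e^{-2z}$ in $Z_{\rm end}$.

At fixed $r$, $G$ is a supremum of nondecreasing affine functions of ϑ. It is therefore convex, nondecreasing and left-continuous. We have $G(r)<1$. For large $E$ we have $g=b$ and $b'\to\vartheta-\pi/4$. So $G$ is finite for $\vartheta<\pi/4$, and it exceeds $1$ at $\vartheta=\pi/4$, where $b$ is increasing. Hence $G$ takes the value $1$ somewhere in $(0,\pi/4)$.

Wherever $G\le1$, equation (2.6) gives

$$
dG=-x_*\,dr+E_*\,d\vartheta .
$$

Thus the crossing is unique, and $\vartheta_c'=x_*/E_*>0$. Equation (3.4) is the condition $\operatorname{Re}\mathcal M=1$.

If $r\to\infty$ on the curve, then $f_*\to\infty$ and $\mathcal M\sim-f_*/2$. This forces $\arg f_*\to\pi/2$, and Lemma 2(b) gives $\vartheta_c\to\pi/4$.

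If $r\to0$, then $f_*\to0$, since $\operatorname{Re}s'$ is positive away from the origin and diverges at infinity. Now $\mathcal M-1\sim-f_*^2/24$ forces $\arg f_*\to\pi/4$, and $t\sim f_*/12$ gives $\vartheta_c\sim r$. ∎

The limit $\pi/4$ is the value $\operatorname{Im}\tau=1/8$ of the asymptotic model in [1]. Theorem 2 shows that it is a strict upper bound for the whole family. The transition is of first order, since the condensate drops from $f_*\neq0$ to zero.

### 3.3 The sum over branches

The paradox of [2] arises in the infinite sum over $n$, so we also need a bound that is uniform in $n$.

**Corollary.** *Fix $N$, $r\ge0$ and $|\theta|<\pi$. The sum over branches converges absolutely, and $Z(\theta)=\tilde Z(r+i\theta/N)(1+o(1))$ as $V\to\infty$.*

*Proof.* For $\vartheta\ge1$ we have $b'>1-\pi/4$. We may therefore send $E_0\to\infty$ in (3.2), and both $H$ terms vanish. Lemma 2 and (A.1) give

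$$
R\ge1-\frac{\pi E}4,\qquad 0<J\le CE(1+E)e^{-2\pi/E}.
$$

Use $|\sin\lambda J|\le\lambda J$ together with $2\pi/E+\lambda(\vartheta-1)E\ge2\sqrt{2\pi\lambda(\vartheta-1)}$. For $\lambda\ge1$ this yields

$$
|\tilde Z(t)|\le C'\exp\left(-\lambda-2\sqrt{2\pi\lambda(|\vartheta|-1)}\right)\qquad(|\vartheta|\geq1).
$$

So the branches with $|\vartheta|$ above a large constant have a negligible sum.

Finitely many branches remain, and $n=0$ has the smallest $|\vartheta|$ among them. For $|\vartheta|\le\vartheta_c$ the energy $\operatorname{Re}\mathcal M$ increases strictly with $|\vartheta|$. Beyond $\vartheta_c$, which we set to zero for $r=0$, the endpoint dominates, and $\operatorname{Re}z=\sqrt{\pi\lambda(|t|+|\vartheta|)}$ increases strictly. In both ranges $n=0$ dominates. ∎

## 4 The physical theory

We now set $r=0$ and write $\Theta=\theta+2\pi n=N\vartheta$.

### 4.1 A single endpoint thimble

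Ref. [1] derives the inactivity of the saddle from a weak-field calculation, which requires small ϑ. The following argument has no such restriction.

**Theorem 3.** *For every $\vartheta>0$, the contour of $I(i\vartheta)$ can be deformed onto a single steepest-descent path. This path runs from $f=0$ to infinity inside $\mathbb H$ and meets no saddle.*

*Proof.* Let $S=s-i\vartheta f$. We have $\partial_E\operatorname{Im}S=\operatorname{Re}S'=\operatorname{Re}s'>0$. At fixed $x>0$, $\operatorname{Im}S$ therefore increases from $-\vartheta x$ at $E=0$ to $+\infty$. It vanishes at exactly one point $E(x)>0$.

Since $\operatorname{Im}S(iE)=J(E)>0$, we have $E(x)\to0$ as $x\to0$. Along the curve,

$$
\frac{dS}{dx}=\frac{|S'|^2}{\operatorname{Re}S'}>0 .
$$

Finally, $\operatorname{Re}s'\to\infty$ implies $E(x)=o(x)$ as $x\to\infty$. By Lemma 2(b), the vertical segment joining the curve to the real axis contributes nothing in the limit. ∎

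The integral $I(-i\vartheta)$ is the complex conjugate. Thus no saddle on any sheet is needed for any $\Theta\ne0$.

### 4.2 Exact ordering of the branches

Here we return to the two-variable integral (2.1) and keep the cutoff. The $M$ integral is read as an inverse Laplace transform.

**Theorem 4.** *Let $\operatorname{Re}\tau=0$, and let $N,V,\mu,\epsilon$ be arbitrary with $V/\epsilon^2>1/\mu^2$. There is a nonzero positive measure $\Pi$ on $(0,\infty)$, independent of Θ, such that*

$$
\tilde Z(\Theta)=\int\sqrt{\frac\pi v}\,\exp\left[-\frac1{4v}\left(\frac{\Theta V}{2\pi}\right)^2\right]\Pi(dv)<\infty .
$$

*In particular, $\tilde Z(\Theta)$ is positive and strictly decreasing in $|\Theta|$.*

*Proof.* Expand the exponential of the proper-time integral. The $M$ integral fixes the total proper time, and gives

$$
\Xi(F)=\sum_{k\ge1}\frac1{k!}\int\delta\Big(\frac V{\epsilon^2}-\sum_j\ell_j\Big)\prod_{j=1}^k\frac{NV\,d\ell_j}{4\pi\ell_j^2}\,\frac{F\ell_j}{\sinh F\ell_j}.
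\tag{4.1}
$$

Every $\ell_j$ exceeds $1/\mu^2$. So the sum is finite, and Ξ decays exponentially in $|F|$.

Let $X_1,X_2,\dots$ be independent exponential random variables of mean one. Euler's product gives

$$
\frac{F\ell}{\sinh F\ell}=\prod_{n\ge1}\Big(1+\frac{F^2\ell^2}{\pi^2n^2}\Big)^{-1}=\mathbb E\exp\Big(-F^2\ell^2\sum_n\frac{X_n}{\pi^2n^2}\Big).
$$

Products and positive mixtures of such functions have the same form. Hence $\Xi(F)=\int e^{-vF^2}\Pi(dv)$ for a positive measure Π. Since Ξ is integrable, we may compute $\tilde Z=\int e^{i\Theta VF/2\pi}\,\Xi(F)\,dF$ under the $v$ integral. ∎

The branches are therefore ordered by $|\theta+2\pi n|$ at every finite $N$ and $V$. The growth found at the saddle points in [2] cannot occur in the integral.

### 4.3 Where the quadratic law ends

The classic result [3, 4] reads

$$
\frac{\tilde Z(\Theta)}{\tilde Z(0)}\simeq e^{-6\lambda\vartheta^2}=\exp\left(-\frac{3m^2V\Theta^2}{2\pi N}\right).
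\tag{4.2}
$$

At fixed ϑ, Theorem 1 gives instead an exponent proportional to $\sqrt{\lambda\vartheta}$. The two are comparable when $\vartheta\sim\lambda^{-1/3}$.

**Theorem 5.** *Let $\vartheta=\xi\lambda^{-1/3}$ with $\xi>0$ fixed. As $\lambda\to\infty$,*

$$
-\lambda^{-1/3}\log\frac{\tilde Z(i\vartheta)}{\tilde Z(0)}\to\Phi(\xi)=\min\Big\{6\xi^2,\ \min_{0<u\le12\xi}j(u)\Big\},\qquad
j(u)=\xi u-\frac{u^2}{24}+\frac{2\pi}u .
$$

*Put $\xi_c=(3\pi/16)^{1/3}$. For $\xi<\xi_c$, formula (4.2) holds with relative error $o(1)$. For $\xi>\xi_c$ we have $\Phi<6\xi^2$. At $\xi_c$ the slope of Φ drops from $12\xi_c$ to $4\xi_c$.*

*Proof.* Use (3.2), which now reads $\tilde Z=K+2\operatorname{Re}H$. Choose $E_0$ with $b'(E_0)=0$. Lemma 2(a) gives

$$
E_0=12\vartheta+O(\vartheta^3),\qquad b(E_0)=1+6\vartheta^2+O(\vartheta^4).
$$

At $f=iE_0$ the action has imaginary part $J(E_0)$ and derivative $J'(E_0)$. By (A.1) and (2.5), both are $O(e^{-c\lambda^{1/3}})$ for some $c>0$. The second derivative tends to $1/12$, and $h$ is convex along the line of integration. Since $\lambda\vartheta^4\to0$, Laplace's method gives

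$$
2\operatorname{Re}H=\sqrt{24\pi/\lambda}\;e^{-\lambda-6\lambda\vartheta^2}(1+o(1)).
$$

On $[0,E_0]$, both $\lambda J$ and $\lambda E^4$ tend to zero uniformly. Substituting $E=u\lambda^{-1/3}$ and using (A.1), we get

$$
K=(1+o(1))\,\lambda^{1/3}e^{-\lambda}\int_0^{12\xi+o(1)}u\,e^{-\lambda^{1/3}j(u)}\,du .
$$

Both terms are positive for large λ, so the larger one determines Φ. To compare them, write

$$
j(u)-6\xi^2=\frac{48\pi-u(12\xi-u)^2}{24u}.
$$

On $(0,12\xi]$, the function $u(12\xi-u)^2$ has maximum $256\xi^3$, attained only at $u=4\xi$. This gives $\xi_c$. The slope above $\xi_c$ follows from $\partial_\xi j=u$. ∎

In the original variables, the crossover lies at

$$
|\theta+2\pi n|=\left(\frac{3\pi^2N^2}{4m^2V}\right)^{1/3}.
\tag{4.3}
$$

A footnote in Appendix C of [1] extends the small-θ regime to $\Theta=O(N^p)$ for every $p<1$. At fixed $V$, the quadratic law for $\tilde Z$ already fails at a constant multiple of $N^{2/3}$.

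The same type of transition is known for sums of random variables with stretched-exponential tails, from the work of Nagaev [9]. Ref. [10] treats that problem by related contour methods.

## 5 Beyond the uniform ansatz: nonzero momentum modes

For real $\tau>0$ the saddle has $F>0$ and $y>0$. As $\tau\to\infty$ we have $y\to0$, so the lowest Landau level becomes gapless, and one might expect a spatially modulated instability. We show that none occurs. Stability in the model without a background field is studied in [11].

The only part of the action that is nonlinear in $F$ and $M$ is $N\operatorname{Tr}\log(-D^2+M)$. By translation and rotation invariance on the plane, it suffices to consider

$$
\delta F=\phi\cos kx_1,\qquad\delta M=\nu\cos kx_1,\qquad\kappa=\frac{k^2}{2F}.
$$

Appendix B shows that the second-order term of $\operatorname{Tr}\log$, per unit area, is

$$
\Gamma_2=-\frac1{32\pi F}\int d\omega\,(\nu+\phi-2\alpha\phi)(\nu+\phi-2\beta\phi).
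\tag{5.1}
$$

The measure is supported on the triangle $\alpha,\beta>0$, $\alpha+\beta<1$, where it equals

$$
d\omega=\varrho(\alpha)\varrho(\beta)\,d\alpha\,d\beta,\qquad\varrho(\alpha)=\alpha^{y-1}(1-\alpha)^{-y}e^{\kappa(\alpha-1/2)} .
$$

Its total mass $\mathcal N$ is at most $\psi'(y)$. We write $\langle\cdot\rangle$ and $\operatorname{Cov}$ for the mean and covariance under $\omega/\mathcal N$.

The multiplier is integrated parallel to the imaginary axis. We take its contour through the stationary point of (5.1), setting $\nu=(2\langle\alpha\rangle-1)\phi+i\nu'$ with $\nu'$ real.

**Theorem 6.** *For all $F>0$, $y>0$ and $k\neq0$,*

$$
\Gamma_2=\frac{\mathcal N}{32\pi F}\,\nu'^2+\frac14\mathcal K(k)\,\phi^2,\qquad
\mathcal K(k)=-\frac{\mathcal N\operatorname{Cov}(\alpha,\beta)}{2\pi F}>0 .
$$

*Proof.* The formula follows by substituting ν in (5.1) and using $\langle\alpha\rangle=\langle\beta\rangle$.

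Given α, the variable β has density proportional to ϱ on $(0,1-\alpha)$. Its conditional mean $\bar\beta(\alpha)$ therefore decreases strictly with α. If $\alpha'$ is an independent copy of α, then

$$
2\operatorname{Cov}(\alpha,\beta)=\big\langle(\alpha-\alpha')(\bar\beta(\alpha)-\bar\beta(\alpha'))\big\rangle<0 .\qquad∎
$$

The self-dual limit can be written in closed form. As $y\to0$,

$$
\mathcal N\sim\frac{e^{-\kappa}}{y^2},\qquad\int\alpha\,d\omega\sim\frac{1-e^{-\kappa}}{\kappa y},\qquad\int\alpha\beta\,d\omega\to\frac{\kappa-1+e^{-\kappa}}{\kappa^2},
$$

and hence

$$
\mathcal K(k)\to\frac{e^\kappa-1-\kappa}{2\pi F\kappa^2}>0 .
$$

So the self-dual condensate of [1] is stable even though the lowest Landau level is gapless. As a check, $k\to0$ gives $\mathcal K\to1/(4\pi F)$. This is the second derivative of the uniform potential $\frac F{4\pi}\log F$.

## 6 Discussion

**Meaning of the endpoint contribution.** Ref. [1] leaves its physical interpretation open. By Lévy's formula [12], $F\ell/\sinh F\ell$ is the characteristic function of the signed area of a Brownian loop of duration ℓ. Equation (4.1) thus shows that $\tilde Z(\Theta)$ is proportional to the probability density for a gas of worldlines to enclose the total area $\mathcal A=\Theta V/2\pi$.

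At $r=0$ the exponent in Theorem 1 is $2z=2m\sqrt{\pi\mathcal A}$. This is the mass times the length of a circle of area $\mathcal A$. It suggests reading the endpoint as one large worldline that screens the branch, and (4.2) as the collective effect of many small loops.

**Range of the uniform ansatz.** At fixed $N$ and $V\to\infty$, Theorem 1 and the Corollary give a θ-independent energy density for the physical theory. We regard this as a limitation of the ansatz. By (4.3), it reproduces the quadratic law at $\theta=O(1)$ only while $m^2V\lesssim N^2$. This scale differs from the scale $m^2V\sim N$ found in [13], which separates the dilute instanton regime from the usual large-$N$ one.

**What is not proved.** Theorems 1–3 and 5 concern the reduced integral (2.2). In particular, the constant factor in $Z_{\rm end}$ omits the fluctuations of $M$. For $r>0$ we have not located the Stokes line itself, which lies where the saddle is already exponentially subdominant. Theorem 6 establishes local stability at real τ. It does not exclude a distant non-uniform minimum, and it does not cover complex saddles.

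## Appendix A. Weak-field analysis and the endpoint integral

**The imaginary part.** Using Lemma 2(a), continue $R$, $J$ and η to small $E$ with $|\arg E|\le\pi/4$ by

$$
R\pm iJ=s(\pm iE),\qquad 2\eta=1-y_+-y_-,\qquad y_\pm=y(\pm iE).
$$

We claim that in this sector

$$
R=1-\frac{E^2}{24}+O(E^4),\qquad
\eta=\frac\pi Ee^{-2\pi/E}(1+O(E)),\qquad
J=\frac E2e^{-2\pi/E}(1+O(E)).
\tag{A.1}
$$

The leading form of $J$, and its derivation from the reflection formula, are due to [1]. We need the error terms as well.

The expansion of $R$ is Lemma 2(a). The same lemma gives $y_\pm=\frac12\mp i/E+O(E)$, and so

$$
\zeta:=e^{2\pi iy_-}=-e^{-2\pi/E}(1+O(E)).
$$

By definition $\psi(y_-)=\psi(y_+)+i\pi$. The reflection formula therefore gives

$$
\psi(1-y_-)=\psi(y_-)+\pi\cot\pi y_-=\psi(y_+)-\frac{2\pi i\zeta}{1-\zeta}.
$$

On the segment from $y_+$ to $1-y_-$ we have $\psi'=iE(1+O(E))$. This gives the expansion of η. Integrating (2.5) along a ray gives that of $J$.

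**The endpoint integral.** Fix $a$ with $\operatorname{Re}a=\vartheta>0$, and take $E_1$ small. Replace $[0,E_1]$ by the ray $E=v\sqrt{2\pi/(\lambda a)}$, $v>0$, up to modulus $E_1$, followed by a circular arc back to $E_1$. Both pieces lie in the sector above.

On them $\operatorname{Re}(aE)\ge\vartheta|E|$, while $s(\pm iE)=1+O(E^2)$. The part with $|E|\ge\lambda^{-1/3}$ is therefore $O(e^{-\lambda-\vartheta\lambda^{2/3}/2})$, which is negligible compared with $Z_{\rm end}$.

On the remaining part, $\lambda J$ and $\lambda E^4$ tend to zero uniformly. By (A.1) it contributes

$$
\frac{2\pi}a\,e^{-\lambda}\int v\exp\Big[-z\Big(v+\frac1v\Big)+\frac{\pi v^2}{12a}\Big](1+o(1))\,dv ,
$$

where $v$ runs from $0$ to a constant multiple of $\lambda^{1/6}$. On this range $v^2=o(|z|v)$, and $|\arg z|\le\pi/4$. Laplace's method at $v=1$ gives $Z_{\rm end}(1+o(1))$.

## Appendix B. The quadratic action in a constant field

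Proper-time formulas for vacuum polarization in a constant field are standard [14]. We derive the form (5.1) directly.

Choose the gauge $A_2=Fx_1+(\phi/k)\sin kx_1$. At fixed guiding centre $X_0$, write $x_1=X_0+X/\sqrt{2F}$, where $X$ is the sum of the oscillator creation and annihilation operators. The unperturbed operator is $H_0=2F(\hat n+y)$, with $F/2\pi$ states per unit area in each level. The first- and second-order perturbations are

$$
V_1=\tfrac12\big(e^{ikX_0}O+\text{h.c.}\big),\qquad V_2=\frac{\phi^2}{k^2}\sin^2kx_1,
$$

where $O=(\nu-\phi\,\xi^{-1}\partial_\xi)e^{i\xi X}$ is evaluated at $\xi=\sqrt\kappa$.

With the proper-time cutoff, the second-order term of $\operatorname{Tr}\log$ is

$$
\int_{\ell>1/\mu^2}d\ell\,\operatorname{Tr}V_2e^{-\ell H_0}-\frac12\int_{\ell_1+\ell_2>1/\mu^2}d\ell_1d\ell_2\,\operatorname{Tr}e^{-\ell_1H_0}V_1e^{-\ell_2H_0}V_1 .
$$

Put $p=e^{-2F\ell_1}$, $q=e^{-2F\ell_2}$ and $\rho=pq$. Wick's theorem for the oscillator gives

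$$
\operatorname{tr}\big(p^{\hat n}e^{i\xi X}q^{\hat n}e^{-i\xi'X}\big)=\frac1{1-\rho}\exp\left[-\frac{1+\rho}{2(1-\rho)}(\xi^2+\xi'^2)+\frac{p+q}{1-\rho}\,\xi\xi'\right].
$$

Define

$$
B=\frac{(1-p)(1-q)}{1-\rho},\qquad \Delta=\frac{q-p}{1-\rho},\qquad\sigma=\log q\in(\log\rho,0).
$$

At fixed ρ we have $\partial_\sigma B=-\Delta$ and $\partial_\sigma\Delta=(p+q)/(1-\rho)$. Apply the derivatives in $O$ and $O^\dagger$ to the trace, and average over $X_0$. The result is

$$
\Gamma_2=\frac1{32\pi F}\int\frac{d\rho}\rho\frac{\rho^y}{1-\rho}\left\{\frac{2\phi^2}\kappa-\int d\sigma\,e^{-\kappa B}\Big[(\nu+B\phi)^2+\frac{\phi^2}\kappa\partial_\sigma\Delta\Big]\right\}.
$$

At the ends of the σ interval, $B=0$ and $\Delta=\mp1$. Hence

$$
\int d\sigma\,e^{-\kappa B}(\partial_\sigma\Delta+\kappa\Delta^2)=2 .
$$

The terms in $1/\kappa$ cancel at each ρ, so the cutoff can be removed. We are left with

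$$
\Gamma_2=\frac1{32\pi F}\int_0^1\!\!\int_0^1\frac{dp\,dq}{pq}\,\frac{(pq)^y}{1-pq}\,e^{-\kappa B}\big[\Delta^2\phi^2-(\nu+B\phi)^2\big].
$$

At $\kappa=0$ the weight in front of the bracket has total mass $\psi'(y)$.

Finally, substitute $p=\alpha/(1-\beta)$ and $q=\beta/(1-\alpha)$. This maps the triangle bijectively onto the unit square, and

$$
B=1-\alpha-\beta,\qquad\Delta=\beta-\alpha,\qquad\frac{dp\,dq}{pq(1-pq)}=\frac{d\alpha\,d\beta}{\alpha\beta}.
$$

Factoring the difference of squares gives (5.1).
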